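\documentclass[11pt]{article}
\usepackage{amsmath, amsthm}
\usepackage{latexsym}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{definition}{\bf Definition}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Stochastic Comparisons for the Eigenvalues of Wishart Matrices and Their Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the ordered eigenvalues of a Wishart matrix with identity scale with those of a Wishart matrix whose scale is arbitrary and possibly random. For complex matrices we prove that, in every dimension and for every $k$, the $k$th eigenvalue of the former is smaller in the {\it star order}. The usual stochastic, hazard rate and dispersive orders between these eigenvalues are then equivalent, and are decided by one explicit inequality at the origin. For real matrices the same inequality decides the usual stochastic order for the smallest and the largest eigenvalue. When the scale is not random, the inequality for the smallest eigenvalue decides it for all eigenvalues at once. Known theorems on convolutions of gamma distributions are the case of dimension one. We deduce optimal stochastic bounds for the singular values of Gaussian matrices with correlated rows and columns, and for exponential queues in tandem.
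\end{abstract}

\section{Stochastic orders and Wishart mixtures}
A recurring question in reliability and statistics is how well a heterogeneous system can be bounded by a homogeneous one. For convolutions of gamma distributions the answer is known. Extending Bon and Paltanea (1999), Yu (2009) writes such a convolution as a scale mixture of gamma distributions. He shows that its comparison with a single gamma distribution, in the usual stochastic, hazard rate and dispersive orders, depends only on the two densities at the origin. A gamma variable is a $1\times 1$ Wishart matrix, and here we carry this principle to the eigenvalues of Wishart matrices of any dimension. The orders we need are treated in Shaked and Shanthikumar (2007). The words increasing and decreasing are used in the weak sense.

\begin{definition}
Let $T$ and $S$ have positive continuous densities $f$ and $g$ on $(0,\infty)$, and distribution functions $F=1-\bar F$ and $G=1-\bar G$. We write
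\begin{itemize}
\item $T\leq_{st} S$ (usual stochastic order) if $\bar F\leq \bar G$;
\item $T\leq_{hr} S$ (hazard rate order) if $f/\bar F\geq g/\bar G$;
\item $T\leq_{disp} S$ (dispersive order) if $G^{-1}-F^{-1}$ is increasing on $(0,1)$;
\item $T\leq_* S$ (star order) if $G^{-1}/F^{-1}$ is increasing on $(0,1)$.
\end{itemize}
\end{definition}

The star order is the dispersive order between $\log T$ and $\log S$. It says that $G$ crosses each rescaled version of $F$ at most once, and from above. Our first theorem collects standard facts that let us pass from this order to the others. Define $J$ on $(0,1)$ by
$$J(F(x))=xf(x),\quad x>0.$$

\begin{theorem}
\label{gen}
Suppose $\log T$ has a log-concave density. Then $J$ is bounded and concave. Suppose also that
\begin{equation}
\label{profile}
tg(t)\leq J(G(t)),\quad t>0,
\end{equation}
and let $\varphi(t)=F^{-1}(G(t))$. Then $T\leq_* S$, and for $\gamma>0$,
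\begin{enumerate}
\item $\gamma T\leq_{st} S$, $\gamma T\leq_{hr} S$ and $\gamma T\leq_{disp} S$ are each equivalent to $\gamma\leq \lim_{t\downarrow 0} t/\varphi(t)$;
\item $S\leq_{st}\gamma T$ if and only if $\gamma\geq \lim_{t\to\infty} t/\varphi(t)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Log-concave densities are bounded, so $J$ is bounded. The slope of $J$ at $F(x)$ equals the slope of the log density of $\log T$ at $\log x$, so $J$ is concave. By (\ref{profile}),
$$t\varphi'(t)/\varphi(t)=tg(t)/J(G(t))\leq 1.$$
Thus $\varphi(t)/t$ decreases, which means $T\leq_* S$. Now $\gamma T\leq_{st}S$ says that $\varphi(t)\leq t/\gamma$ for all $t$, and $S\leq_{st}\gamma T$ says the reverse. This proves the assertions about $\leq_{st}$.

Assume $\gamma T\leq_{st}S$. Then $\varphi'(t)\leq \varphi(t)/t\leq 1/\gamma$, whence $\gamma T\leq_{disp}S$. The function $\eta(x)=xf(x)/\bar F(x)$ is the hazard rate of $\log T$ at $\log x$, and it increases by log-concavity. Therefore
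$$tg(t)/\bar G(t)\leq \eta(\varphi(t))\leq \eta(t/\gamma),$$
which is $\gamma T\leq_{hr}S$. Conversely, $\leq_{hr}$ implies $\leq_{st}$, and so does $\leq_{disp}$ because both supports begin at zero.
\end{proof}

We treat real and complex Hermitian matrices together. Put $\theta=1/2$ in the real case and $\theta=1$ in the complex case, and let $\lambda_1(x)\leq\cdots\leq\lambda_p(x)$ be the eigenvalues of a $p\times p$ Hermitian matrix $x$.

\begin{definition}
For $\nu>\theta(p-1)$ and positive definite $\Sigma$, the Wishart distribution $W_p(\nu,\Sigma)$ has density proportional to
$$(\det A)^\nu(\det x)^{\alpha}\exp(-\tr Ax),\qquad A=\Sigma^{-1},\quad \alpha=\nu-1-\theta(p-1),$$
on positive definite matrices $x$. We call $Y$ a Wishart mixture with shape $\nu$ and scale $\Sigma$ if $\Sigma$ is a random (possibly constant) positive definite matrix and $Y|\Sigma\sim W_p(\nu,\Sigma)$.
\end{definition}

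A matrix $Z$ is called standard Gaussian if its entries are independent with density proportional to $e^{-|z|^2}$. If $Z$ is $n\times p$ with $n\geq p$, then $Z^*Z\sim W_p(\theta n,I)$. Our theorems assume $\alpha\geq 0$, which here means $n\geq p$ for complex matrices and $n\geq p+1$ for real ones.

For a subspace $L$, let $A_L$ denote the compression of $A$ to $L$, that is, $U^*AU$ where the columns of $U$ are an orthonormal basis of $L$. For $k=1,\ldots,p$ put $r_k=\nu-\theta(p-k)$ and $\kappa_k=kr_k$, and define
\begin{equation}
\label{const}
C_k(A)=E\left[(\det A_L)^{r_k}\right],\qquad \gamma_k=\left(E\left[C_k(\Sigma^{-1})\right]\right)^{-1/\kappa_k}.
\end{equation}
Here $L$ is a uniformly distributed subspace of dimension $k$, and $\gamma_k=0$ if the last expectation is infinite. In particular $C_1(A)=E[(u^*Au)^{\alpha+1}]$ for a uniform unit vector $u$, and $C_p(A)=(\det A)^\nu$. Lemma \ref{ends} below shows that $\gamma_k$ describes the distribution of $\lambda_k(Y)$ at the origin.

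\begin{theorem}
\label{complex}
In the complex case let $\nu\geq p$, let $X\sim W_p(\nu,I)$, and let $Y$ be any Wishart mixture with shape $\nu$ and scale $\Sigma$. Then for every $k=1,\ldots,p$ and $\gamma>0$,
\begin{enumerate}
\item $\lambda_k(X)\leq_*\lambda_k(Y)$;
\item $\gamma\lambda_k(X)\leq_{st}\lambda_k(Y)$, $\gamma\lambda_k(X)\leq_{hr}\lambda_k(Y)$ and $\gamma\lambda_k(X)\leq_{disp}\lambda_k(Y)$ are equivalent, and each holds if and only if $\gamma\leq\gamma_k$;
\item if $\Sigma$ is constant, then $\lambda_k(Y)\leq_{st}\gamma\lambda_k(X)$ if and only if $\gamma$ is at least the harmonic mean of the $p-k+1$ largest eigenvalues of $\Sigma$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{real}
In the real or the complex case let $\alpha\geq 0$, let $X\sim W_p(\nu,I)$, and let $Y$ be any Wishart mixture with shape $\nu$ and scale $\Sigma$. Then for $\gamma>0$,
\begin{enumerate}
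\item if $k=1$ or $k=p$, then $\gamma\lambda_k(X)\leq_{st}\lambda_k(Y)$ if and only if $\gamma\leq\gamma_k$;
\item if $\Sigma$ is constant, then $\gamma\lambda_k(X)\leq_{st}\lambda_k(Y)$ holds for all $k=1,\ldots,p$ if and only if $\gamma\leq\gamma_1$.
\end{enumerate}
\end{theorem}

For $p\geq 2$ the assumption $\alpha\geq 0$ cannot be weakened in either theorem; see the end of Section 3.

The closest earlier results are one-dimensional. Besides the two papers above, they include the log-majorization inequality of Bock et al.\ (1987) and the unique crossing theorems of Diaconis and Perlman (1990) and Yu (2017). For matrices, Anderson and Das Gupta (1964) show that the sample eigenvalues increase stochastically with the population eigenvalues. This gives the lower bound in Theorems \ref{complex} and \ref{real} with $\gamma=\lambda_1(\Sigma)$. Matsuda (2026) proves the corresponding monotonicity in the noncentrality parameter, and Baslingker (2023) compares largest eigenvalues for different Dyson indices. In the complex case, Ord\'o\~nez et al.\ (2009) give formulas for the marginal distributions and their expansions at zero. Our results turn such an expansion into a bound valid at every point. For the largest eigenvalue, the $\leq_{st}$ bound can also be reached by the Pr\'ekopa--Leindler method of Yu (2011). That method uses the convexity of $\{x:\lambda_p(x)\leq t\}$, which fails for the other eigenvalues.

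Three ideas in our proofs come from earlier work. The mixture representation and the end point criterion follow Yu (2009). Perlman and Olkin (1980) apply the FKG inequality to sample eigenvalues; we apply it to the eigenvalues of a random compression of $\Sigma^{-1}$. Bon and Paltanea (2006) compare order statistics by moving only the largest and the smallest parameter, as we do in Lemma \ref{path}.

Section 2 proves Theorem \ref{complex} and Section 3 proves Theorem \ref{real}. Section 4 evaluates $\gamma_k$ for weighted sums of Wishart matrices and gives applications.

\section{Comparing Wishart matrices with their mixtures}
Both the real and the complex case are allowed until Lemma \ref{tp}. We take $p\geq 2$. When $p=1$ a constant $\Sigma$ is a scalar, so only the steps concerning mixtures are needed, and these hold for all $\nu>0$. The letter $c$ denotes positive constants that depend only on $\theta,p,\nu,k$ and may change from line to line. We write $\Delta(b)=\prod_{l<m}(b_m-b_l)$ and $\one=(1,\ldots,1)$.

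If $\Sigma$ is constant, the law of the eigenvalues of $Y$ depends only on the eigenvalues $a=(a_1,\ldots,a_p)$ of $A=\Sigma^{-1}$. We may therefore take $A={\rm diag}(a)$, and we write $C_k(a)$ for $C_k(A)$. Let
$$P_k(a)=\Pr(\lambda_k(Y)\leq 1),\qquad\text{so that}\qquad \Pr(\lambda_k(Y)\leq t)=P_k(ta).$$
The function $P_k$ is symmetric. It is also smooth, being $(\det A)^\nu$ times a Laplace transform.

By Weyl's integration formula, the logarithms $y_1<\cdots<y_p$ of the eigenvalues of $X$ have density proportional to
$$\prod_i\exp\{(\alpha+1)y_i-e^{y_i}\}\prod_{i<j}(e^{y_j}-e^{y_i})^{2\theta}.$$
This is log-concave. By Pr\'ekopa's (1973) theorem, $\log\lambda_k(X)$ has a log-concave density, as Theorem \ref{gen} requires. See Baslingker et al.\ (2024) for results of this kind.

We use two facts about a $k$-dimensional subspace $L$ of a $p$-dimensional space. The first is Jacobi's identity
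\begin{equation}
\label{jacobi}
\det A_{L^\perp}=\det A\cdot\det (A^{-1})_L.
\end{equation}
The second is that, if $L$ is uniform, then $L'=A^{1/2}L$ has density
\begin{equation}
\label{macg}
(\det A)^{-\theta k}\left(\det (A^{-1})_{L'}\right)^{-\theta p}
\end{equation}
with respect to the uniform distribution (Chikuse 1990). In either field this follows by taking a standard Gaussian $p\times k$ matrix $Z$ and integrating the density of $A^{1/2}Z$ over the matrices with a given column space. Note that $\det(A^{-1})_{L'}=1/\det A_L$.

\begin{lemma}
\label{ends}
Let $\alpha>-1$ and $a_1\leq\cdots\leq a_p$.
\begin{enumerate}
\item As $t\downarrow 0$, the ratio $t^{-\kappa_k}P_k(ta)$ increases to $c\,C_k(a)$.
\item As $t\to\infty$, $t^{-1}\log(1-P_k(ta))\to-(a_1+\cdots+a_{p-k+1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1). Let $u_1,\ldots,u_p$ be a uniformly distributed orthonormal basis. By Weyl's formula,
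$$P_k(ta)=c(\det A)^\nu\, E\int \Delta(x)^{2\theta}\prod_{l=1}^p x_l^\alpha\exp(-x_l u_l^*Au_l)\dd x,$$
where the integral is over $0<x_1<\cdots<x_p$ with $x_k\leq t$. Substitute $x_m=ty_m$ for $m\leq k$. This produces the factor $t^{k(\alpha+1)+\theta k(k-1)}=t^{\kappa_k}$. The remaining dependence on $t$ is through the factors $(x_l-ty_m)_+^{2\theta}$ and $\exp(-ty_mu_m^*Au_m)$, $m\leq k<l$, all of which increase as $t\downarrow 0$.

Let $L$ be the span of $u_1,\ldots,u_k$. By monotone convergence and Weyl's formula on $L^\perp$, the limit is
$$c(\det A)^\nu E\int_{z>0}(\det z)^{\alpha+2\theta k}\exp(-\tr A_{L^\perp}z)\dd z
=c(\det A)^\nu E\left[(\det A_{L^\perp})^{-\nu-\theta k}\right].$$
By (\ref{jacobi}) this equals
$$c(\det A)^{-\theta k}E\left[(\det(A^{-1})_L)^{-r_k-\theta p}\right],$$
and by (\ref{macg}) the latter is $c\,C_k(a)$.

Part 2). We have
$$1-P_k(ta)=c\,t^{p\nu}(\det A)^\nu\int_{x>0,\ \lambda_k(x)>1}(\det x)^\alpha\exp(-t\,\tr Ax)\dd x.$$
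By von Neumann's trace inequality, the infimum of $\tr Ax$ on this open set is $a_1+\cdots+a_{p-k+1}$. Laplace's method gives the claim.
\end{proof}

For a mixture, Part 1 and monotone convergence yield
\begin{equation}
\label{zero}
\lim_{t\downarrow 0}\frac{\Pr(\lambda_k(Y)\leq t)}{\Pr(\gamma\lambda_k(X)\leq t)}=\left(\frac{\gamma}{\gamma_k}\right)^{\kappa_k}.
\end{equation}
Hence $\gamma\leq\gamma_k$ is always necessary for $\gamma\lambda_k(X)\leq_{st}\lambda_k(Y)$.

Next we compute the gradient of $P_k$. From now on $u=(u_1,\ldots,u_p)$ is a uniformly distributed unit vector, and $B=A_{u^\perp}$ has eigenvalues $b=(b_1,\ldots,b_{p-1})$ in increasing order. Define
\begin{equation}
\label{K}
K_k(b)=\int |\det\zeta|^{2\theta}\det(I-\zeta)^\alpha\exp(\tr B\zeta)\dd\zeta,
\end{equation}
where the integral is over $(p-1)\times(p-1)$ Hermitian matrices $\zeta<I$ with exactly $k-1$ positive eigenvalues. The integral depends on $B$ only through $b$, and it is positive and continuous. We write $\partial_i$ for the $i$th partial derivative.

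\begin{lemma}
\label{grad}
We have $a_i\,\partial_iP_k(a)=c(\det A)^\nu e^{-\tr A}\,E\left[|u_i|^2K_k(b)\right]$.
\end{lemma}
\begin{proof}
Write $Y=A^{-1/2}XA^{-1/2}$. The eigenvalue $\lambda=\lambda_k(Y)$ is almost surely simple. If $v$ is a corresponding unit eigenvector, first order perturbation theory gives $a_i\,\partial\lambda/\partial a_i=-\lambda|v_i|^2$. Let $\psi$ be smooth, with $\psi'$ compactly supported in $(0,\infty)$. Differentiating $E[\psi(\lambda)]$ in two ways, we get
$$\int\psi'(t)\,a_i\frac{\partial}{\partial a_i}P_k(ta)\dd t=E\left[\psi'(\lambda)\lambda|v_i|^2\right].$$
Thus $a_i\partial_iP_k(a)$ is the density at $t=1$ of the measure $E[|v_i|^2;\ \lambda\in\mathrm{d}t]$, provided that this density is continuous.

A Hermitian matrix with $k$th eigenvalue $t$ and eigenvector $u$ has the form $x=tI-\zeta$. Here $\zeta$ vanishes on $u$ and has exactly $k-1$ positive eigenvalues on $u^\perp$. Weyl's formula in dimensions $p$ and $p-1$ shows that $\mathrm{d}x=c|\det\zeta|^{2\theta}\dd\zeta\dd t\dd u$, with $\zeta$ regarded as a matrix on $u^\perp$. Also $\tr Ax=t\,\tr A-\tr B\zeta$. After replacing $\zeta$ by $t\zeta$, we find that the density in question is
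$$c(\det A)^\nu t^{p\nu-1}e^{-t\,\tr A}\,E\left[|u_i|^2K_k(tb)\right],$$
which is continuous in $t$.
\end{proof}

A nonnegative function $h$ of several real variables is {\it multivariate totally positive of order two} (MTP$_2$) if
$$h(x\vee y)\,h(x\wedge y)\geq h(x)\,h(y).$$
We use the following facts from Karlin and Rinott (1980). Products and marginals of MTP$_2$ functions are MTP$_2$. Under an MTP$_2$ density, two increasing functions have nonnegative covariance (the FKG inequality). Functions of one variable and indicators of sublattices are clearly MTP$_2$. Functions of $b$ are extended by zero outside the sublattice $0<b_1<\cdots<b_{p-1}$, and with this convention $\Delta(b)$ is MTP$_2$.

\begin{lemma}
\label{fkg}
Let $K$ and $K^0$ be positive continuous functions on $0<b_1\leq\cdots\leq b_{p-1}$. Suppose $\Delta K^0$ is MTP$_2$ and $K/K^0$ is increasing. If $a_1\leq\cdots\leq a_p$, then
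$$\frac{E[|u_p|^2K(b)]}{E[|u_1|^2K(b)]}\leq\frac{E[|u_p|^2K^0(b)]}{E[|u_1|^2K^0(b)]}.$$
\end{lemma}
\begin{proof}
By continuity we may assume that the $a_i$ are distinct. The identity
$$\sum_i\frac{|u_i|^2}{z-a_i}=\frac{\prod_l(z-b_l)}{\prod_i(z-a_i)}$$
shows that $a_l<b_l<a_{l+1}$ almost surely, and that
$$|u_i|^2=\prod_l|a_i-b_l|\Big/\prod_{j\neq i}|a_i-a_j|.$$
The vector $(|u_1|^2,\ldots,|u_p|^2)$ is Dirichlet$(\theta,\ldots,\theta)$. Consequently $b$ has the Dixon--Anderson density, proportional to
$$\Delta(b)\prod_{i,l}|a_i-b_l|^{\theta-1}$$
on the box $\prod_l(a_l,a_{l+1})$; see Forrester (2010, Section 4.2).

Multiply this density by $|u_1|^2K^0(b)$ and normalize. The result is $\Delta K^0$ times functions of single coordinates, so it is MTP$_2$. The ratio $|u_p|^2/|u_1|^2$ is a constant multiple of
$$\prod_l\frac{a_p-b_l}{b_l-a_1},$$
which decreases in every $b_l$. By the FKG inequality its covariance with $K/K^0$ is nonpositive, and this is the claim.
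\end{proof}

The ratio $|u_i|^2/|u_j|^2$ is monotone in $b$ only for the two extreme indices. The next lemma shows that this one pair is enough.

\begin{lemma}
\label{path}
Let $P$ and $Q$ be symmetric, continuously differentiable functions on $(0,\infty)^p$ with positive partial derivatives. Suppose
$$\partial_pP(a)/\partial_1P(a)\leq\partial_pQ(a)/\partial_1Q(a)\quad\text{whenever }a_1\leq\cdots\leq a_p.$$
Then $Q(a)=Q(\sigma\one)$ implies $P(a)\leq P(\sigma\one)$.
\end{lemma}
\begin{proof}
Let $a_1\leq\cdots\leq a_p$ with $a_1<a_p$, so that $a_1<\sigma<a_p$. For $s\in[a_1,\sigma]$ and $s'\in[\sigma,a_p]$, let $a(s,s')$ have coordinates $\min(\max(a_i,s),s')$. The function $Q(a(s,s'))$ is continuous and strictly increasing in each argument, and
$$Q(a(s,\sigma))\leq Q(\sigma\one)=Q(a)\leq Q(a(s,a_p)).$$
Hence the equation $Q(a(s,s'))=Q(a)$ defines $s'$ as a continuous, strictly decreasing function of $s$. The resulting path runs from $a$ to $\sigma\one$.

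Apart from finitely many values of $s$, the numbers $m$ and $m'$ of coordinates equal to $s$ and $s'$ are locally constant. Symmetry and the implicit function theorem then give $m\,\partial_1Q+m'\,\partial_pQ\,(\mathrm{d}s'/\mathrm{d}s)=0$. Along the path, therefore,
$$\frac{\mathrm{d}P}{\mathrm{d}s}=m\,\partial_1P\left(1-\frac{\partial_pP}{\partial_1P}\cdot\frac{\partial_1Q}{\partial_pQ}\right)\geq 0.\qedhere$$
\end{proof}

\begin{lemma}
\label{tp}
In the complex case, if $\alpha\geq 0$, then $\Delta(b)K_k(tb)$ is MTP$_2$ as a function of $(t,b)$, $t>0$.
\end{lemma}
\begin{proof}
Let $n=p-1$, and let $\Phi(b,z)=\det[\exp(b_mz_l)]_{m,l=1}^n$ for strictly increasing vectors $b$ and $z$. We first show that $\Phi$ is MTP$_2$ in all $2n$ variables.

Factor $\exp(b_mz_n)$ out of the $m$th row, subtract consecutive rows, and write the differences as integrals. Repeating this step gives the Gelfand--Tsetlin formula
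\begin{equation}
\label{gt}
\frac{\Phi(b,z)}{\Delta(z)}=\int\exp\left\{\sum_{l=1}^n z_l\left(|b^{(l)}|-|b^{(l-1)}|\right)\right\}\dd b^{(1)}\cdots\dd b^{(n-1)}.
\end{equation}
Here $b^{(l)}\in\mathbf{R}^l$, $b^{(n)}=b$, consecutive vectors interlace, $|b^{(l)}|$ is the sum of the coordinates, and $|b^{(0)}|=0$. The formula holds for distinct $z_l$ in any order, and its left side is symmetric in $z$.

Interlacing arrays form a sublattice, and the integrand is a product of functions of single entries. So the integrand is MTP$_2$ in the whole array, including $b$. This has two consequences.
\begin{itemize}
\item The marginal $\Phi(\cdot,z)$ is MTP$_2$. Since $\Phi(b,z)=\Phi(z,b)$, so is $\Phi(b,\cdot)$.
\item The marginal in $(b^{(1)},b)$ is MTP$_2$, so the conditional mean of $b^{(1)}$ given $b$ increases in $b$. This mean is the logarithmic derivative of (\ref{gt}) in $z_1$. By symmetry in $z$, it follows that $\partial^2\log\Phi/\partial b_m\partial z_l\geq 0$ for all $m,l$.
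\end{itemize}
Thus all mixed second derivatives of $\log\Phi$ are nonnegative. Its domain is a convex sublattice, which contains the parallelogram with corners $x\wedge y,\ x,\ y,\ x\vee y$ whenever it contains $x$ and $y$. Integrating the mixed derivatives over this parallelogram shows that $\Phi$ is MTP$_2$.

Now replace $B$ by $tB$ and $\zeta$ by $\zeta/t$ in (\ref{K}). The Harish-Chandra--Itzykson--Zuber formula states that the average of $\exp(\tr B\zeta)$ over unitary conjugations of $\zeta$ is $c\,\Phi(b,z)/(\Delta(b)\Delta(z))$, where $z$ is the spectrum of $\zeta$. Together with Weyl's formula it gives
$$\Delta(b)K_k(tb)=c\,t^{-n(n+\alpha+2)}\int\Phi(b,z)\,\Delta(z)\prod_{l=1}^n z_l^2\,w(t-z_l)\dd z.$$
Here $w(s)=s^\alpha$ for $s>0$ and $w(s)=0$ otherwise, and the integral is over the sublattice
$$z_1<\cdots<z_{p-k}<0<z_{p-k+1}<\cdots<z_n.$$
Because $\alpha\geq 0$, the function $w$ is log-concave, and hence $w(t-z_l)$ is MTP$_2$ in $(t,z_l)$. The integrand is therefore MTP$_2$ in $(t,b,z)$, and integrating over $z$ proves the lemma.
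\end{proof}

\begin{proof}[Proof of Theorem \ref{complex}]
Let $T=\lambda_k(X)$ and $S=\lambda_k(Y)$, with $F,f,G,g,J,\varphi$ as in Theorem \ref{gen}. Thus $F(x)=P_k(x\one)$. We verify (\ref{profile}).

Suppose first that $\Sigma$ is constant, and fix $t>1$. By Lemma \ref{tp}, $\Delta K_k$ is MTP$_2$ and $K_k(tb)/K_k(b)$ increases in $b$. Lemmas \ref{grad} and \ref{fkg} then give, for $a_1\leq\cdots\leq a_p$,
$$\frac{\partial_pP_k(ta)}{\partial_1P_k(ta)}
=\frac{a_1E[|u_p|^2K_k(tb)]}{a_pE[|u_1|^2K_k(tb)]}
\leq\frac{a_1E[|u_p|^2K_k(b)]}{a_pE[|u_1|^2K_k(b)]}
=\frac{\partial_pP_k(a)}{\partial_1P_k(a)}.$$
So Lemma \ref{path} applies to the functions $a\mapsto P_k(ta)$ and $a\mapsto P_k(a)$. Apply it at the point $sa$, where $s>0$. Since $P_k(sa)=G(s)=F(\varphi(s))$, we obtain
$$G(ts)\leq F(t\varphi(s)),\quad t\geq 1,$$
with equality at $t=1$. Differentiating at $t=1$ gives
$$sg(s)\leq\varphi(s)f(\varphi(s))=J(G(s)).$$

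For random $\Sigma$, let $G_\Sigma$ and $g_\Sigma$ be the conditional distribution function and density of $S$. Since $J$ is bounded, $g=E[g_\Sigma]$ is continuous by dominated convergence. Since $J$ is concave,
$$sg(s)=E[sg_\Sigma(s)]\leq E[J(G_\Sigma(s))]\leq J(G(s)).$$
This proves (\ref{profile}), and with it Part 1.

By Lemma \ref{ends}, $F(x)\sim c\,x^{\kappa_k}$ as $x\downarrow 0$. Hence (\ref{zero}) gives $t/\varphi(t)\to\gamma_k$ as $t\downarrow 0$. For constant $\Sigma$, Part 2 of Lemma \ref{ends} gives
$$t/\varphi(t)\to\frac{p-k+1}{a_1+\cdots+a_{p-k+1}},\quad t\to\infty.$$
Parts 2 and 3 now follow from Theorem \ref{gen}.
\end{proof}

\section{Real Wishart matrices}
Lemma \ref{tp} rests on a determinantal formula that is not available for real matrices. We avoid it by comparing $P_k$ with $C_1$ or $C_p$ in Lemma \ref{path}. For these two functions the weight $K^0$ is a power of $\det B$, so $\Delta K^0$ is MTP$_2$ in either field.

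\begin{proof}[Proof of Theorem \ref{real}]
The conditions are necessary by (\ref{zero}). Let $F(x)=P_k(x\one)$ be the distribution function of $\lambda_k(X)$.

We begin with Part 2. Differentiation gives
$$a_i\partial_iC_1(a)=\kappa_1E\left[a_i|u_i|^2(u^*Au)^{\kappa_1-1}\right].$$
Put $v=A^{1/2}u/|A^{1/2}u|$. Then $|v_i|^2=a_i|u_i|^2/(u^*Au)$ and $u^*Au=1/(v^*A^{-1}v)$. We use (\ref{macg}) and (\ref{jacobi}) for one-dimensional subspaces, and note that $\kappa_1+\theta p=\nu+\theta$. This gives
\begin{equation}
\label{gradC}
a_i\partial_iC_1(a)=\kappa_1(\det A)^\nu E\left[|u_i|^2K^0(b)\right],\qquad K^0(b)=(\det B)^{-\nu-\theta}.
\end{equation}

In (\ref{K}), substitute $\zeta=-B^{-1/2}\xi B^{-1/2}$. The Jacobian is $(\det B)^{-1-\theta(p-2)}$, and $1+\theta(p-2)+2\theta+\alpha=\nu+\theta$. Hence
$$K_k(b)/K^0(b)=\int|\det\xi|^{2\theta}\det(B+\xi)^\alpha\exp(-\tr\xi)\dd\xi,$$
where the integral is over Hermitian $\xi>-B$ with exactly $k-1$ negative eigenvalues. As $B$ increases the domain grows, and so does the integrand because $\alpha\geq 0$. Thus $K_k/K^0$ is increasing in $b$ for every $k$.

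By Lemmas \ref{grad} and \ref{fkg} and by (\ref{gradC}), we may apply Lemma \ref{path} with $P=P_k$ and $Q=C_1$. Since $C_1(\sigma\one)=\sigma^{\kappa_1}$, we obtain
\begin{equation}
\label{allk}
P_k(ta)\leq F\left(t\,C_1(a)^{1/\kappa_1}\right),\quad t>0,\quad k=1,\ldots,p.
\end{equation}
This proves Part 2.

For Part 1 we claim that, if $k=1$ or $k=p$, then
\begin{equation}
\label{onek}
P_k(ta)\leq F\left(t\,C_k(a)^{1/\kappa_k}\right),\quad t>0.
\end{equation}
For $k=1$ this is (\ref{allk}). For $k=p$ the integral (\ref{K}) is over $0<\zeta<I$, so $K_p$ is increasing in $b$. Moreover
$$a_i\partial_iC_p(a)=\nu p(\det A)^\nu E[|u_i|^2].$$
Lemma \ref{fkg} with $K^0=1$, followed by Lemma \ref{path} with $Q=C_p$, gives (\ref{onek}).

It remains to average over $\Sigma$. Write $F(x)=\Theta(x^{\kappa_k})$, and let $e^\psi$ be the density of $\log\lambda_k(X)$. The function $\psi$ is concave. Its slope at $-\infty$ equals $\kappa_k$, because $F(x)\sim c\,x^{\kappa_k}$ at zero. So $\psi(y)-\kappa_ky$ decreases, which means that $\Theta$ is concave. If $\gamma_k>0$, then (\ref{onek}) and Jensen's inequality give
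$$\Pr(\lambda_k(Y)\leq t)\leq E\left[\Theta\left(t^{\kappa_k}C_k(\Sigma^{-1})\right)\right]\leq\Theta\left((t/\gamma_k)^{\kappa_k}\right)=F(t/\gamma_k).\qedhere$$
\end{proof}

To see that $\alpha\geq 0$ is needed, let $-1<\alpha<0$ and let $\Sigma$ be constant but not scalar. Then $\kappa_1<1$, and Jensen's inequality gives $1/\gamma_1<\tr A/p$. By Part 2 of Lemma \ref{ends}, the upper tail of $\lambda_1(Y)$ is strictly lighter than that of $\gamma_1\lambda_1(X)$. Hence $\gamma_1\lambda_1(X)\leq_{st}\lambda_1(Y)$ fails.

Some questions remain open. In the real case we have not proved the star order, nor that $\gamma\leq\gamma_k$ suffices when $1<k<p$. In both cases our comparisons concern one eigenvalue at a time. We do not know whether, for constant $\Sigma$, the condition $\gamma\leq\gamma_1$ orders the whole vectors of eigenvalues.

\section{Weighted sums of Wishart matrices}
Let $Z$ be an $n\times p$ standard Gaussian matrix with $n\geq p$. Let $D$ and $R$ be fixed positive definite matrices of orders $n$ and $p$, and put
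$$X=Z^*Z,\qquad Y=R^{1/2}Z^*DZR^{1/2}.$$
The eigenvalues of $Y$ are the squared singular values of $D^{1/2}ZR^{1/2}$, a Gaussian matrix with correlated rows and columns. For diagonal $D$, the matrix $Y$ is a weighted sum of $n$ independent Wishart matrices of rank one. This is the model for a weighted sample covariance matrix, and for a correlated wireless channel with several antennas (Jorswieck and Boche 2006). For $p=1$ it is a convolution of gamma distributions.

\begin{theorem}
\label{kron}
The matrix $Y$ is a Wishart mixture with shape $\nu=\theta n$. With $m=n-p+k$, its constants (\ref{const}) are given by
$$\gamma_k^{-\theta km}=E\left[\left(\det(R^{-1})_L\right)^{\theta m}\right]\cdot E\left[\left(\det(D^{-1})_M\right)^{\theta k}\right].$$
Here $L$ is a uniform $k$-dimensional subspace of $p$-space, and $M$ is a uniform $m$-dimensional subspace of $n$-space.
\end{theorem}
\begin{proof}
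Write $Z=UX^{1/2}$, where $U$ is a uniform $n\times p$ matrix with orthonormal columns and is independent of $X$. Let $\Gamma=U^*DU$. The matrices $Z^*DZ=X^{1/2}\Gamma X^{1/2}$ and $\Gamma^{1/2}X\Gamma^{1/2}$ have the same eigenvalues. Both have laws invariant under orthogonal (unitary) conjugation, so their laws agree. Hence $Y$ is a Wishart mixture with scale $\Sigma=R^{1/2}\Gamma R^{1/2}$, and $r_k=\theta m$.

With $L'=R^{-1/2}L$ we have
$$\det(\Sigma^{-1})_L=\det(R^{-1})_L\cdot\det(\Gamma^{-1})_{L'}.$$
The law of $\Gamma$ is invariant, so $E[C_k(\Sigma^{-1})]=C_k(R^{-1})\,E[C_k(\Gamma^{-1})]$.

To evaluate the last factor, let $V$ be the range of $U$, let $N=U(L^\perp)$, and let $M=N^\perp$. Then $M$ is uniform of dimension $m$. Given $M$, the subspace $L''=V\cap M$ is uniform of dimension $k$ in $M$. Let $H=((D^{-1})_M)^{-1}$ be the Schur complement of $D_N$ in $D$. By (\ref{jacobi}),
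$$\det(\Gamma^{-1})_L=\det D_N/\det D_V=1/\det H_{L''}.$$
The density (\ref{macg}) integrates to one. Applied inside $M$, this gives
$$E\left[(\det H_{L''})^{-\theta m}\,\big|\,M\right]=(\det H)^{-\theta k}.$$
Averaging over $M$ completes the proof.
\end{proof}

For the largest eigenvalue, in either field, $\gamma_p=(\det R)^{1/p}(\det D)^{1/n}$. In the complex case both expectations are normalized Schur polynomials of rectangular partitions (Faraut and Kor\'anyi 1994, Chapter XI):
$$\gamma_k^{-km}=\frac{s_{(m^k)}(R^{-1})}{s_{(m^k)}(I_p)}\cdot\frac{s_{(k^m)}(D^{-1})}{s_{(k^m)}(I_n)}.$$
For the smallest eigenvalue this becomes
$$\gamma_1^{-m}=\frac{h_m(R^{-1})\,e_m(D^{-1})}{\binom{n}{m}^2},\qquad m=n-p+1,$$
where $h_m$ and $e_m$ are the complete and elementary symmetric polynomials in the eigenvalues.

\medskip
{\bf Example 1.} Let $Y=\sum_i\beta_iW_i$, where $\beta_i>0$ and the $W_i\sim W_p(\nu_i,I)$ are independent, with $\nu_i>\theta(p-1)$. Put $\nu=\sum_i\nu_i$. The sum $X=\sum_iW_i$ is independent of $\Gamma=\sum_i\beta_iX^{-1/2}W_iX^{-1/2}$, as a change of variables in the joint density shows (Olkin and Rubin 1964). As in the last proof, $Y$ is a Wishart mixture with scale $\Gamma$. Computing $E[e^{-s\,\tr Y}]$ in two ways gives
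$$E\left[\det(I+s\Gamma)^{-\nu}\right]=\prod_i(1+s\beta_i)^{-p\nu_i}.$$
Multiplying by $s^{p\nu}$ and letting $s\to\infty$, we get $\gamma_p=\prod_i\beta_i^{\nu_i/\nu}$. For $p=1$, Theorem \ref{complex} thus reduces to Part 1 of Theorem 3, and Theorem 4, of Yu (2009).

\medskip
{\bf Example 2.} Suppose $p$ customers wait at time zero in front of $n$ exponential servers in series, with rates $a_1,\ldots,a_n$. Let $S$ be the time at which the last customer leaves, and let $T$ be the same time when all rates equal $\mu$. Then $S$ is a last passage time. It is distributed as the largest eigenvalue of $Z^*DZ$, where $Z$ is complex $n\times p$ and $D={\rm diag}(1/a_i)$ (Baik et al.\ 2005, Section 6). We apply Theorem \ref{complex} to $Z^*DZ$ if $n\geq p$, and to $D^{1/2}ZZ^*D^{1/2}$ if $n<p$. It follows that $T\leq_*S$, and that
$$T\leq_{st}S\Longleftrightarrow T\leq_{hr}S\Longleftrightarrow T\leq_{disp}S\Longleftrightarrow\mu\geq\Big(\prod_{i=1}^na_i\Big)^{1/n}.$$
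The geometric mean criterion of Bon and Paltanea (1999), which concerns one customer, therefore holds for any number of customers.

\medskip
{\bf Example 3.} Let $H$ belong to the Gaussian unitary ensemble, with density proportional to $\exp(-\tr H^2/2)$. Let $V$ be any Hermitian matrix independent of $H$. Take $X\sim W_p(\nu,I)$ complex and independent of $V$, and put $\Sigma=\exp(V/\sqrt{\nu})$. As $\nu\to\infty$, the central limit theorem shows that $\sqrt\nu\,(X/\nu-I)$ converges in law to $H$. Hence $\sqrt{\nu}\log\lambda_k(\Sigma^{1/2}X\Sigma^{1/2}/\nu)$ converges in law to $\lambda_k(H+V)$. The dispersive order, defined in the same way on the whole line, is preserved under weak limits. So Part 1 of Theorem \ref{complex} gives
$$\lambda_k(H)\leq_{disp}\lambda_k(H+V),\quad k=1,\ldots,p.$$
In particular, no independent perturbation reduces the variance of any eigenvalue. For $p=1$ this is the Gaussian case of the theorem of Lewis and Thompson (1981) on log-concave densities.

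\end{document}
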